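\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Circ}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}

\title{Trees without flowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic trajectory of a triangle tiling billiard encloses a tree. This is the Tree Conjecture of Baird-Smith, Davis, Fromm and Iyer, which Paris-Romaskevich proved using foliations and renormalization. We give a short self-contained proof. First, we show that the vertices and edges along the inner side of the trajectory lie in a finite connected component of a slab of the cubic lattice. Second, we prove by a dimension count that every such component is a tree. The $4n+2$ Conjecture, an ingredient of the original proof, becomes a corollary. The same method proves the Tree Conjecture for cyclic quadrilateral tilings.
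\end{abstract}

\maketitle

\begin{center}
\textbf{Introduction, motivation and overview of results.}
\end{center}

\medskip

In a \textbf{tiling billiard}, introduced in \cite{DDRS}, a point moves in straight lines inside the tiles of a polygonal tiling and is refracted with coefficient $-1$ at the edges. This means that when it crosses an edge, the reflection in that edge sends the outgoing segment into the line of the incoming one.

Any triangle, and any quadrilateral inscribed in a circle, tiles the plane in such a way that two tiles with a common edge are exchanged by the half-turn about its midpoint. These are the \textbf{triangle tilings} and the \textbf{cyclic quadrilateral tilings}. We write $\Lambda$ for the plane graph formed by the vertices and edges of the tiling, and $V$ for its set of vertices.

As usual, trajectories avoid $V$. A trajectory is \textbf{periodic} if it closes up in the plane, and its \textbf{period} is the number of edges that it crosses in one turn. A periodic trajectory $\delta$ is a simple closed curve (see \cite{BDFI}, or Lemma \ref{lem:arc} below). We denote by $\Omega^\delta$ the bounded open domain that it encloses, and by $G^\delta$ the graph of all vertices and edges of $\Lambda$ contained in $\Omega^\delta$.

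\section{Periodic trajectories and trees.}

\subsection{The Tree Conjecture: known results.}
Baird-Smith, Davis, Fromm and Iyer \cite{BDFI} conjectured the following statement and proved it for obtuse triangles. The general case is due to Paris-Romaskevich \cite[Theorem 3]{PR19}.

\begin{theorem}[Tree Conjecture]\label{thm:main}
Let $\delta$ be a periodic trajectory in any triangle tiling. Then $G^\delta$ is a tree, and $\delta$ crosses every tile that meets $\Omega^\delta$.
\end{theorem}

The proof in \cite{PR19}, the only one we know of, includes $\delta$ in a singular foliation and contracts it onto unions of singular leaves called flowers. Nine configurations of petals then have to be excluded. Four of them are ruled out by the symmetry of a second foliation. The other five are ruled out by the fact that the symbolic code of a periodic trajectory is a square, which is obtained by renormalizing interval exchange transformations with flips.

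\subsection{The approach of this work.}
We replace all of these steps by one statement about the cubic lattice. Regard $\Z^d$ as a graph, in which $x$ is adjacent to the points $x\pm\ee_j$. Fix a linear function $h:\R^d\to\R$, called the \textbf{height}, and an interval $I\subset\R$. The corresponding \textbf{slab} is the subgraph induced on the vertices $x$ with $h(x)\in I$.

\begin{theorem}[Slab Theorem]\label{thm:slab}
Every finite connected component of a slab of $\Z^d$ is a tree.
\end{theorem}

To prove it, we list the vertices of the component by height and look at the vectors from each vertex to the next. A cycle through the top vertex would leave too few different vectors to span the edges at that vertex. Neither this argument nor its application to billiards involves an induction, a perturbation or a list of cases.

Applied to the diamond lattice, the same count gives a further result.

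\begin{theorem}\label{thm:quad}
The conclusions of Theorem \ref{thm:main} hold in any cyclic quadrilateral tiling.
\end{theorem}

This was conjectured in \cite[Conjecture 3]{HPR} and again in \cite{PR19}. Progress towards it was made in \cite[\S4.3]{PR21}, and we are not aware of an earlier complete proof.

\subsection{Related ideas.}
No outside result on billiards or slabs is used below, but several ideas come from earlier work. The folding of the tiling into a disk, and its consequence that periodic trajectories are simple, are due to \cite{BDFI}. Sorting the vertices by the side of the folded trajectory on which they land appears in the last part of \cite{PR19}. Using the folded angle as a third coordinate is the idea behind Dynnikov's helicoid \cite{PR21}.

In discrete geometry, slabs are called arithmetic discrete hyperplanes, and their connectedness has been studied with the fully subtractive algorithm, see \cite{BJJP}. Certain slabs of critical thickness are known to be trees \cite{DV,DPV}, as are typical orbits of systems of isometries of thin type \cite{Gab}. Theorem \ref{thm:slab} is close to these results, although we have not found it stated. Comparing gaps between consecutive points under translations is the device of Liang's proof of the $3d$ distance theorem \cite{Liang}. In our setting the gaps form a word with several periods, as in the Fine--Wilf theory of \cite{CMR}.

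\section{Plan of the article.}
Part I contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:folding} constructs the folding. Section \ref{sec:tree} reduces Theorem \ref{thm:main} to Theorem \ref{thm:slab}, proves the latter, and deduces the $4n+2$ Conjecture. Part II, on which Part I does not depend, proves Theorem \ref{thm:quad}. The results of \cite{PR19} on escaping trajectories are not treated here.

\bigskip
\begin{center}
\textbf{Part I.-- A proof of the Tree Conjecture for triangle tilings}
\end{center}

\section{Folding in lattice coordinates.}\label{sec:folding}

Fix a tile $\theta_0$ with a vertex at the origin. Rescale the plane so that its circumcircle $\Circ$ has length $1$, and identify $\Circ$ with $\R/\Z$ by counterclockwise arc length from the origin. Let $u_1,u_2,u_3$ be the side vectors of $\theta_0$, taken counterclockwise from the origin, and let $l_1,l_2,l_3$ be the lengths of the arcs that these sides cut off. Thus $\sum u_j=0$ and $\sum l_j=1$. On the graph $X:=\Z^3$ define a projection and a height by
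\begin{equation}\label{eq:ph}
p(x):=\sum_j x_ju_j,\qquad h(x):=\sum_j x_jl_j,
\end{equation}
and put $\one:=\sum_j\ee_j$. The set $V$ is the lattice generated by the $u_j$, the edges at a vertex are given by the vectors $\pm u_j$, and every tile is a translate of $\theta_0$ or of $-\theta_0$. This gives the only two properties of the tiling that the proof of Theorem \ref{thm:main} uses.
\begin{itemize}
\item[\textbf{(A)}] The map $p$ identifies $\Lambda$ with the quotient of the graph $X$ by the translation by $\one$, and $h(\one)=1$.
\item[\textbf{(B)}] The boundary of any tile is the image of a path in $X$ that takes each step $\ee_j$ once, in direct or reverse cyclic order. The step $\ee_j$ covers the side corresponding to the $j$-th side of $\theta_0$.
\end{itemize}

\begin{lemma}[Folding, \cite{BDFI}]\label{lem:fold}
There is a continuous map $\F:\R^2\to\R^2$, isometric on each tile, that sends each vertex $p(x)$ to the point $h(x)\bmod 1$ of $\Circ$. Moreover,
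\begin{itemize}
\item[1.] if an edge $[x,x+\ee_j]$ of $X$ projects to a side of a tile, then no vertex of this tile is sent to the open arc $(h(x),h(x)+l_j)$;
\item[2.] every trajectory is sent into a line.
\end{itemize}
\end{lemma}

\begin{proof}
By (A), the map is well defined on $V$. By (B), the images of the vertices of a tile cut $\Circ$ into arcs of lengths $l_j$, one for each side, in direct or reverse cyclic order. They are therefore the vertices of a congruent copy of the tile. This defines an isometry on each tile and proves 1.

The isometries of two tiles with a common edge $e$ agree at its endpoints, and so on $e$. By 1, they send both tiles to the same side of the chord $\F(e)$, so they differ by the reflection in $e$. The refraction law now says that consecutive segments of a trajectory are sent into the same line.
\end{proof}

We say that a tile or an edge is \textbf{crossed} if the trajectory under consideration meets it.

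\begin{lemma}\label{lem:arc}
A periodic trajectory $\delta$ is a simple closed curve and meets each crossed tile in one segment. There is an open arc $J\subset\Circ$, of length less than $1$, such that for every vertex $v$ of a crossed tile
\[
v\in\Omega^\delta\iff \F(v)\in J.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the line containing $\F(\delta)$. In a crossed tile $\theta$, the set $\theta\cap\F^{-1}(\lambda)$ is a single segment, so it equals $\theta\cap\delta$. Each endpoint of this segment lies on exactly one other segment of $\delta$. Hence $\delta$ is a simple closed polygon.

The segment cuts $\theta$ into an inner piece, contained in $\Omega^\delta$, and an outer piece. The map $\F$ sends these pieces to opposite sides of $\lambda$. The inner pieces of two consecutive tiles share a vertex, so all inner pieces go to the same side of $\lambda$. Take for $J$ the open arc of $\Circ$ on that side.
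\end{proof}

\section{The Tree Conjecture for triangle tilings.}\label{sec:tree}

\subsection{Reducing the Tree Conjecture to the Slab Theorem.}\label{subs:reduction}

\begin{proposition}\label{prop:reduction}
Theorem \ref{thm:slab} implies Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Call an edge \textbf{inner} if it lies in $\Omega^\delta$ and is a side of a crossed tile. In each crossed tile, the vertices and sides lying in $\Omega^\delta$ form a path, possibly reduced to a vertex, between the inner endpoints of the two crossed sides. Concatenating these paths along one turn of $\delta$ gives a closed walk $W$ in $\Lambda$. It runs along each inner edge once for each crossed tile containing that edge.

\smallskip
\textbf{Step 1. The walk $W$ lies in a tree.} Lift the arc $J$ to an interval $I\subset\R$, and let $S$ be the corresponding slab of $X$. Since $I$ is shorter than $1$, property (A) shows that $p$ maps $S$ isomorphically onto a subgraph $p(S)$ of $\Lambda$, whose vertex set is $\{v\in V:\F(v)\in J\}$. By Lemma \ref{lem:arc}, this set contains the vertices of $W$.

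Every inner edge belongs to $p(S)$. Indeed, write it as the image of $[x,x+\ee_j]$ with $x\in S$, and take a crossed tile containing it. The connected set $\Circ\setminus J$ avoids both ends of the arc $(h(x),h(x)+l_j)$. It also contains the image of an outer vertex of the tile, and by Lemma \ref{lem:fold} this image is not on the arc. So $\Circ\setminus J$ misses the arc altogether, which gives $h(x)+l_j\in I$.

Hence $W\subset p(C)$ for some connected component $C$ of $S$. No edge of $p(C)$ is crossed, because the outer endpoint of a crossed edge is folded outside $J$. Thus $p(C)\subset G^\delta$. In particular $C$ is finite, and $p(C)$ is a tree by Theorem \ref{thm:slab}.

\smallskip
\textbf{Step 2. Nothing else is enclosed.} A closed walk in a tree runs along each edge an even number of times. So both tiles containing an inner edge are crossed. A side of a crossed tile that meets $\Omega^\delta$ is either inner or crossed, and in both cases the tile beyond it is crossed too. The union of the crossed tiles therefore meets the connected set $\Omega^\delta\setminus V$ in a nonempty subset that is both open and closed in it. It follows that every tile meeting $\Omega^\delta$ is crossed.

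Consequently $W$ visits all vertices and edges of $G^\delta$. Thus $G^\delta\subset p(C)\subset G^\delta$, and $G^\delta=p(C)$ is a tree.
\end{proof}

\subsection{Proof of the Slab Theorem.}\label{subs:slab}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Suppose that a finite component contains a cycle, and let $b$ be a highest vertex of this cycle. Replace $I$ by $I\cap(-\infty,h(b)]$. In the new slab, the component $C$ of $b$ is still finite and contains the cycle, and $b$ is a highest vertex of $C$.

\smallskip
\textbf{Step 1. The vertices of $C$ have distinct heights.} If $x,y\in C$ have the same height, the translation by $y-x$ preserves the slab and sends $x$ to $y$. It therefore preserves the finite set $C$, which forces $x=y$.

For a vertex $x\ne b$ of $C$, we may thus let $x^+$ be the next vertex of $C$ in order of increasing height. We call the vector $t(x):=x^+-x$ the \textbf{jump} at $x$.

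\smallskip
\textbf{Step 2. Adjacent vertices have equal jumps.} Let $x,y\neq b$ be adjacent in $C$, named so that $h(t(x))\le h(t(y))$. The point $z:=y+t(x)$ satisfies
\[
h(y)<h(z)\le h(y^+),
\]
so it lies in the slab. It is adjacent to $x+t(x)=x^+$, so it lies in $C$. The same inequalities now force $z=y^+$, that is, $t(x)=t(y)$.

\smallskip
\textbf{Step 3. There are too few jumps.} Let $k$ be the degree of $b$ in $C$. Every component of $C\setminus\{b\}$ contains a neighbour of $b$, and the cycle puts two neighbours in the same component. So there are at most $k-1$ components and, by Step 2, at most $k-1$ different jumps.

For any $x\in C$, the vector $b-x$ is a sum of jumps. Hence the $k$ edges at $b$ span a space of dimension at most $k-1$. But $b+\ee_j$ and $b-\ee_j$ cannot both be lower than $b$, so these edges are parallel to $k$ different coordinate axes. This is a contradiction.
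\end{proof}

Together with Proposition \ref{prop:reduction}, this proves Theorem \ref{thm:main}.

\begin{example}
Take $h=4x_1+6x_2+7x_3$ and $I=[0,7]$. The component of the origin is a tree with one vertex at each height $0,1,\dots,7$. Deleting the top vertex leaves three components, with heights $\{0,2,4,6\}$, $\{1,5\}$ and $\{3\}$. Their jumps are $\ee_3-\ee_2$, $2\ee_2-\ee_1-\ee_3$ and $2\ee_1-\ee_3$, and all three are needed to span the edges at the top.
\end{example}

\begin{note}
Finiteness is essential. For $h=x_1+x_2+x_3$ and $I=[0,1]$, the slab is the honeycomb graph.
\end{note}

\subsection{The $4n+2$ Conjecture.}
The \textbf{symbolic code} of a periodic trajectory is the cyclic word recording to which side of $\theta_0$ each crossed edge is parallel. The first assertion below was conjectured in \cite{DDRS}, and its derivation from the Tree Conjecture is \cite[Proposition 5.9]{BDFI}. The second is the square property on which the proof in \cite{PR19} rests.

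\begin{corollary}
If a periodic trajectory $\delta$ in a triangle tiling encloses $n$ vertices, then its period is $4n+2$. Its symbolic code is the square of a word of length $2n+1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:arc}, no edge is crossed twice. So the crossed edges are those with exactly one endpoint in $G^\delta$, and the edges with both endpoints in $G^\delta$ are the $n-1$ edges of this tree. The period is therefore $6n-2(n-1)=4n+2$.

Write $G^\delta=p(C)$ as above, and let $a$ and $b$ be the lowest and highest vertices of $C$. The involution $x\mapsto a+b-x$ preserves the range of heights $[h(a),h(b)]$. It thus maps $C$ to a connected subgraph of the slab containing $a$, and hence onto $C$. It projects to a half-turn that preserves the tiling and $G^\delta$. This half-turn preserves the simple polygon through the midpoints of the successive crossed edges, together with its orientation. Being of order two with only one fixed point, it shifts the cyclic sequence of crossed edges by half its length. It also sends each edge to a parallel one, so the code is a square.
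\end{proof}

\bigskip
\begin{center}
\textbf{Part II.-- A generalization}
\end{center}

\section{The Tree Conjecture for cyclic quadrilateral tilings.}

\subsection{The diamond lattice.}
Let $\theta_0$ now be a cyclic quadrilateral. Define $u_j$, $l_j$, $p$, $h$ and $\one$ as in Section \ref{sec:folding}, with $j=1,\dots,4$. Let $X$ be the subgraph of $\Z^4$ induced on the union of the two \textbf{classes}
\[
X_i:=\{x\in\Z^4: x_1-x_2+x_3-x_4=i\},\qquad i=0,1.
\]
This is the \textbf{diamond lattice}. Its edges are the segments $[x,x+\ff_j]$ with $x\in X_0$ and $\ff_j:=(-1)^{j+1}\ee_j$, and it is invariant under translation by $X_0$. A slab of $X$ is again the subgraph induced on the vertices whose heights lie in an interval.

\begin{lemma}\label{lem:diamond}
Properties \textup{(A)} and \textup{(B)} hold for this graph $X$.
\end{lemma}

\begin{proof}
The composition of the half-turns about the midpoints of two adjacent sides of $\theta_0$ is the translation by a diagonal. So the tiles are the translates of $\theta_0$ and of $u_1-\theta_0$ by the lattice $L$ generated by the diagonals $u_1+u_2$ and $u_2+u_3$. The boundaries of these two tiles are the images of the paths from $0$ with steps $\ee_1,\ee_2,\ee_3,\ee_4$ and $\ee_1,\ee_4,\ee_3,\ee_2$. Both paths stay in $X$.

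The group $X_0$ has the basis $\ee_1+\ee_2$, $\ee_2+\ee_3$, $\one$. Hence $p$ maps $X_0$ onto $L$ with kernel $\Z\one$, and (B) follows by translation. Since the diagonals cross inside $\theta_0$, the coordinates of $u_1$ in the basis of diagonals are not integers. So $p(X_0)=L$ and $p(X_1)=u_1+L$ are disjoint, and $p$ identifies the vertices of $X/\Z\one$ with $V$. Finally, the edges of $X$ are the $X_0$-translates of the four edges of the first path, and the edges of $\Lambda$ are the $L$-translates of the four sides of $\theta_0$. This proves (A).
\end{proof}

\subsection{Slabs of the diamond lattice and end of the proof.}

\begin{proposition}\label{prop:diamond}
Every finite connected component of a slab of the diamond lattice is a tree.
\end{proposition}

\begin{proof}
As in paragraph \ref{subs:slab}, suppose that a cycle passes through a highest vertex of a finite component $C$. Step 1 there shows that vertices of $C$ in the same class have distinct heights. Let $b_i$ be the highest vertex of $C\cap X_i$, so that the cycle contains $b_0$ or $b_1$. For any other vertex $x\in C$, let $x^+$ be the next vertex of $C$ \emph{in the same class}, and put $t(x):=x^+-x\in X_0$. Step 2 applies unchanged, since $y+t(x)$ is in the class of $y$. Thus $t$ is constant on each component of $C\setminus\{b_0,b_1\}$.

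Let $k$ be the number of edges of $C$ that contain $b_0$ or $b_1$. One of them lies on a cycle, so deleting these $k$ edges leaves at most $k$ components. Two of these are the isolated vertices $b_0$ and $b_1$. Hence there are at most $k-2$ different jumps. Every difference of two vertices of $C$ is a linear combination of jumps and of $b_1-b_0$, so our $k$ edges span a space of dimension at most $k-1$.

However, they are parallel to $k$ different axes. This is clear for edges at the same vertex. If $b_0+\ff_j$ and $b_1-\ff_j$ both belong to $C$, then
\[
h(b_0+\ff_j)\le h(b_1)\qquad\text{and}\qquad h(b_1-\ff_j)\le h(b_0).
\]
Both inequalities must then be equalities. So $b_0+\ff_j=b_1$, and the two edges coincide. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
The proofs of Lemmas \ref{lem:fold} and \ref{lem:arc} and of Proposition \ref{prop:reduction} use only that the tiles are copies of a convex polygon inscribed in $\Circ$, that (A) and (B) hold, and that finite components of slabs of $X$ are trees. The last two conditions are Lemma \ref{lem:diamond} and Proposition \ref{prop:diamond}.
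\end{proof}

\end{document}
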